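# A short proof of the scaling limit of random monotone factorisations of the cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellin proved that the lamination process of a uniform decreasing factorisation of the $n$-cycle converges, in Skorokhod's $J_1$ topology, to the linear Brownian lamination process. We give a short and elementary proof. If a chord is recorded by its pair of endpoints, each jump of the limit adds a single point to a compact set. Such a jump cannot be approximated in two instalments, so convergence of the whole process reduces to convergence of its final value and an estimate on arrival times. The same argument gives $J_1$ convergence for increasing factorisations, where it was expected to fail.

## 1. Introduction

### The theorem

A *minimal factorisation of size $n$* is a sequence of transpositions $\tau_k=(a_k\ b_k)$, $1\le k\le n-1$, with $a_k<b_k$ and
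$$\tau_{n-1}\circ\dots\circ\tau_1=(1\ 2\ \dots\ n).$$
It is *decreasing* if $a_1\ge\dots\ge a_{n-1}$, and *increasing* if $a_1\le\dots\le a_{n-1}$. Write $[[u,v]]$ for the segment from $\exp(-2\pi\mathrm i u)$ to $\exp(-2\pi\mathrm i v)$, and put
$$L^n_0=\{1\},\qquad L^n_k=\bigcup_{r\le k}[[a_r/n,\,b_r/n]]\quad(1\le k<n),\qquad L^n_n=L^n_{n-1}.$$

A *chord* of a continuous function $g$ is a pair $(u,v)$ with $u\le v$ and $g(u)=g(v)=\min_{[u,v]}g$. Open intervals are written $]u,v[$. Let $\mathbf e$ be the normalised Brownian excursion, and let $C\subset[0,1]^2$ be the compact set of its chords. Define
$$L_t(\mathbf e)=\bigcup_{(u,v)\in C,\ u\ge 1-t}[[u,v]],\qquad L^{\uparrow}_t(\mathbf e)=\bigcup_{(u,v)\in C,\ u\le t}[[u,v]].$$

Let $\mathbb L$ be the space of laminations, that is, nonempty compact unions of non-crossing segments $[[u,v]]$, with the Hausdorff distance $d_H$. The $J_1$ topology on càdlàg paths of compact sets is given by the distance
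$$d_{J_1}(Y,Z)=\inf_\lambda\ \sup_{0\le t\le1}\ \max\big\{|\lambda(t)-t|,\ d_H\big(Y(\lambda(t)),Z(t)\big)\big\},$$
where $\lambda$ ranges over the increasing homeomorphisms of $[0,1]$.

**Theorem 1** (Bellin [2, Theorem 4]). *For a uniform decreasing factorisation of size $n$, the process $(L^n_{\lfloor nt\rfloor})_{0\le t\le1}$ converges in distribution to $(L_t(\mathbf e))_{0\le t\le 1}$ in $\mathbb D([0,1],\mathbb L)$ for the $J_1$ topology.*

### Previous work

The final value $L_1(\mathbf e)$ is Aldous's Brownian triangulation [1]. Curien and Kortchemski [5] showed that it is the limit of many non-crossing structures, and Bettinelli [4] gave a short proof for non-crossing partitions. Lamination processes of unrestricted minimal factorisations were studied by Féray and Kortchemski [7] and by Thévenin [13]. Gewurz and Merola [9] showed that decreasing factorisations are counted by Catalan numbers, and Bennouna and El Maazouz [3] sampled them using Dyck paths.

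The only proof of Theorem 1 known to me is the one in [2]. It codes factorisations by plane trees through a relabelling algorithm. It then passes from $L^n$ to $L(\mathbf e)$ through two intermediate processes built from the Łukasiewicz path. This takes three separate time changes, an analysis of large triangles, and an auxiliary quasi-distance that is compared with $d_{J_1}$ through a compactness criterion.

### What is new

The main contribution is the proof of Theorem 1 in Sections 2–5, which uses no result of [2]. Its new ingredient is Lemma 3, a general statement about growing compact sets whose jumps are single points. That lemma replaces the intermediate processes, the triangle analysis and the quasi-distance. What remains is a first-return recursion (Lemma 4) and an approximation of chords with no time parameter (Lemmas 5 and 6). The approximation follows the idea in [4, 5] and is proved here in full.

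The method also gives a new theorem.

**Theorem 2.** *For a uniform increasing factorisation of size $n$, the process $(L^n_{\lfloor nt\rfloor})_{0\le t\le1}$ converges in distribution to $(L^\uparrow_t(\mathbf e))_{0\le t\le 1}$ in $\mathbb D([0,1],\mathbb L)$ for the $J_1$ topology.*

This disproves the prediction in [2, Section 3.1] that this process has no $J_1$ limit. It is proved in Section 6, which is not needed for Theorem 1.

### Standard facts used

Throughout, $N=2n-2$. A *Dyck path of size $n$* is a continuous function $w:[0,N]\to[0,\infty[$ with $w(0)=w(N)=0$ and slope $+1$ (an up step $U$) or $-1$ (a down step $D$) on each interval $[i,i+1]$, $i=0,\dots,N-1$. Besides Skorokhod's representation theorem, we use three classical facts.

**(F1)** If $w_n$ is a uniform Dyck path of size $n$, then $w_n(N\,\cdot)/\sqrt N\to\mathbf e$ in distribution for the uniform norm. See [10] or [11, Theorem 2.10].

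**(F2)** Almost surely, $\mathbf e$ vanishes exactly at $0$ and $1$, is monotone on no interval, and has no two local minima in $]0,1[$ at the same height. The last two properties hold for Brownian motion [12, Chapters 1–2] and pass to $\mathbf e$ by absolute continuity on each $[\delta,1-\delta]$.

**(F3)** The nonempty compact subsets of a compact metric space form a compact space under $d_H$. In this space, $K_n\to K$ if and only if all limit points of sequences $x_n\in K_n$ lie in $K$ and every point of a dense subset of $K$ is the limit of such a sequence. In particular, a decreasing sequence converges to its intersection, and an increasing sequence converges to the closure of its union.

## 2. Growing sets with one-point jumps

Let $E$ be a compact metric space, $C\subset E$ a compact set, and $\theta:E\to[0,1]$ a continuous function. We think of $\theta(p)$ as the arrival time of $p$. Put
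$$X(t)=\{p\in C:\theta(p)\le t\},\qquad X(t-)=\overline{\{p\in C:\theta(p)<t\}},$$
so that $X(0-)=\emptyset$.

**Lemma 3.** *For each $n$, let $p^n_0,\dots,p^n_n\in E$, and put $X_n(t)=\{p^n_k:k\le nt\}$. Assume:*

- **(S)** *$X_n(1)\to C$;*
- **(T)** *$\max_k|\theta(p^n_k)-k/n|\to0$;*
- **(J)** *$X(t)\setminus X(t-)$ has at most one point for each $t\in[0,1]$, and is empty for $t=1$.*

*Then $X$ is càdlàg and $d_{J_1}(X_n,X)\to0$.*

*Proof.* The set $X(0)$ is nonempty, since it contains the limit points of $(p^n_0)$. By (F3), $X$ is càdlàg, with left limit $X(t-)$ at each $t>0$.

*Step 1. If $t_n\to t$, every subsequential limit $Y$ of $X_n(t_n)$ equals $X(t-)$ or $X(t)$.*

By (S) and (T), $Y\subset X(t)$. Let $p\in C$ satisfy $\theta(p)<t$. By (S), $p=\lim p^n_{k_n}$ for some indices $k_n$, and by (T), $k_n/n\to\theta(p)$. Thus $k_n\le nt_n$ for large $n$, and $p\in Y$. Since $Y$ is closed,
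$$X(t-)\subset Y\subset X(t).$$
By (J), no set lies strictly between these two.

For $t>0$, the same conclusion holds for the left limits $X_n(t_n-)$, because they equal $X_n(t'_n)$ for some $t_n'\to t$.

*Step 2. For each $t$ there are $t_n\to t$ such that $X_n(t_n)\to X(t)$ and, if $t>0$, $X_n(t_n-)\to X(t-)$.*

If $t=0$ or $X(t)=X(t-)$, take $t_n=t$ and apply Step 1. This includes $t=1$.

Otherwise $0<t<1$ and $X(t)\setminus X(t-)=\{p\}$. Choose an open ball $B$ around $p$ whose closure misses $X(t-)$, and let $t_n$ be the first time at which $X_n$ meets $B$. For fixed $s<t<s'$, Step 1 shows that $X_n(s)$ misses $B$ and $X_n(s')$ meets $B$ for large $n$. So $t_n$ is eventually defined, and $t_n\to t$.

Every subsequential limit of $X_n(t_n)$ meets $\overline B$, so it is $X(t)$ by Step 1. Every subsequential limit of $X_n(t_n-)$ misses $B$, so it is $X(t-)$.

*Step 3. Conclusion.*

Fix $\varepsilon>0$. Since $X$ is càdlàg, there are $0=s_0<\dots<s_m=1$ with $d_H(X(s_{r-1}),X(s_r-))\le\varepsilon$ for all $r$. Let $s^n_r\to s_r$ be given by Step 2, so that $s_0^n=0$ and $s^n_m=1$. Let $\lambda_n$ interpolate linearly between the values $\lambda_n(s_r)=s^n_r$. It is an increasing homeomorphism for large $n$, and it tends uniformly to the identity.

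For $s_{r-1}\le t<s_r$ we have
$$X(s_{r-1})\subset X(t)\subset X(s_r-),\qquad X_n(s^n_{r-1})\subset X_n(\lambda_n(t))\subset X_n(s^n_r-).$$
The outer sets in the second chain converge to the outer sets in the first, which are within $\varepsilon$ of each other. Hence $d_H(X_n(\lambda_n(t)),X(t))\le\varepsilon+o(1)$, uniformly in $t<1$. The case $t=1$ is (S). ∎

Steps 1 and 2 are in the spirit of the sequential description of $J_1$ convergence in [6, Section 3.6].

## 3. Decreasing factorisations and Dyck paths

Let $w$ be a Dyck path of size $n$. Give each integer time $i$ the label
$$\ell(i)=1+\#\{\text{down steps in }[0,i]\}=1+\tfrac12\,(i-w(i)).$$
Let $i_1>\dots>i_{n-1}$ be the starting times of the up steps, listed from right to left. Let $j_k$ be the first time after $i_k$ at which $w$ returns to height $w(i_k)$. Define $\Phi(w)$ to be the sequence of transpositions
$$(a_k\ b_k)=(\ell(i_k)\ \ \ell(j_k)),\qquad 1\le k\le n-1.$$
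For example, $UUDDUD$ has labels $1,1,1,2,3,3,4$ and gives $((3\ 4),(1\ 2),(1\ 3))$.

**Lemma 4.** *The map $\Phi$ is a bijection from Dyck paths of size $n$ to decreasing factorisations of size $n$.*

*Proof.* We use induction on $n$. For $n=1$ there is one empty object on each side.

Let $f$ be a decreasing factorisation of size $n\ge2$. Some transposition moves $1$, so the last one is $(1\ \ m{+}1)$ for some $1\le m<n$. The product of the others is
$$(1\ \ m{+}1)\circ(1\ \dots\ n)=(1\ \dots\ m)(m{+}1\ \dots\ n).$$
The graph on $\{1,\dots,n\}$ whose edges are the transpositions of $f$ is connected and has $n-1$ edges, so it is a tree. Removing the last edge leaves two components, each invariant under the product above. They are therefore $\{1,\dots,m\}$ and $\{m+1,\dots,n\}$. By monotonicity, the transpositions of the second component come first. Thus
$$f=\big(f''+m,\ \ f',\ \ (1\ \ m{+}1)\big),$$
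where $f'$ and $f''$ are decreasing factorisations of sizes $m$ and $n-m$, and "$+m$" shifts all entries. Conversely, each triple $(m,f',f'')$ gives a decreasing factorisation in this way, and distinct triples give distinct factorisations.

Likewise, a Dyck path of size $n$ is uniquely of the form $Uw'Dw''$, where $w'$ and $w''$ are Dyck paths of sizes $m$ and $n-m$ for some $1\le m<n$. Since $Uw'D$ has $m$ down steps,
$$\Phi(Uw'Dw'')=\big(\Phi(w'')+m,\ \ \Phi(w'),\ \ (1\ \ m{+}1)\big).$$
The two recursions agree. ∎

Let $H=\max w$. Before time $i_k$ there are $n-1-k$ up steps and $a_k-1$ down steps, so $w(i_k)=n-k-a_k$. This identity and the formula for $\ell$ give
$$\Big|\frac{\ell(i)}n-\frac iN\Big|\le\frac{H+1}n,\qquad \Big|\Big(1-\frac{a_k}n\Big)-\frac kn\Big|\le\frac Hn. \tag{1}$$

## 4. The chords of the excursion

Fix a realisation of $\mathbf e$ satisfying (F2). A chord $(u,v)$ with $u<v$ is an *arch* if $\mathbf e>\mathbf e(u)$ on $]u,v[$, and a *double arch* otherwise. For $h\ge0$, the endpoints of any component of $\{\mathbf e>h\}$ form an arch.

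**Lemma 5.**

(a) *An arch $(u,v)$ is a limit of arches $(u',v')$ with $u'>u$.*

(b) *A double arch $(u,v)$ is a limit of arches $(u',v')$ with $u'<u$, and there is no chord $(u,z)$ with $z>v$.*

(c) *The arches are dense in $C$.*

*Proof.* In (a) and (b), let $I_h$ be the component of $\{\mathbf e>h\}$ containing $(u+v)/2$.

(a) As $h\downarrow\mathbf e(u)$, the interval $I_h$ increases to $]u,v[$. Its endpoints have height $h$, so they lie strictly between $u$ and $v$.

(b) The height $\mathbf e(u)$ is attained at a local minimum inside $]u,v[$. By (F2), this height is positive, and neither $u$ nor $v$ is a local minimum. So $\mathbf e$ takes values below $\mathbf e(u)$ arbitrarily close to the left of $u$ and to the right of $v$. This excludes a chord $(u,z)$ with $z>v$. It also shows that the open interval $I_h$ decreases to $[u,v]$ as $h\uparrow\mathbf e(u)$.

(c) Only the chords $(u,u)$ remain, so it suffices to find an arch inside any given interval. As $\mathbf e$ is nowhere monotone, there are $x<y$ in the first half of the interval with $\mathbf e(x)<\mathbf e(y)$, and $y'<z$ in the second half with $\mathbf e(y')>\mathbf e(z)$. For $h=\max(\mathbf e(x),\mathbf e(z))$, the set $\{\mathbf e>h\}$ then has a component inside $[x,z]$. ∎

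**Lemma 6.** *Let $w_n$ be Dyck paths of size $n$ with $w_n(N\,\cdot)/\sqrt N\to\mathbf e$ uniformly. For each up step $[i,i+1]$ of $w_n$, choose a chord $(i,j)$ of $w_n$ with $j>i$. Then the set of the resulting points $(i/N,j/N)$ converges to $C$.*

*Proof.* By uniform convergence, all limit points of such pairs lie in $C$. By (F3) and Lemma 5(c), it remains to approximate an arch $(u,v)$.

Fix $0<\varepsilon<(v-u)/2$. For large $n$ there is an integer $h$ with
$$\max\big(w_n(Nu),w_n(Nv)\big)<h<\min_{[N(u+\varepsilon),\,N(v-\varepsilon)]}w_n,$$
because the gap between the two sides is of order $\sqrt N$. Let $i$ be the last time before $N(u+\varepsilon)$ at which $w_n=h$. Then $Nu<i<N(u+\varepsilon)$, and an up step starts at $i$. Since $w_n>h$ on $]i,N(v-\varepsilon)]$ and $w_n(Nv)<h$, the chosen chord $(i,j)$ satisfies $N(v-\varepsilon)<j<Nv$. ∎

## 5. Proof of Theorem 1

By Lemma 4, we may take the factorisation to be $\Phi(w_n)$, where $w_n$ is a uniform Dyck path. By (F1) and Skorokhod's representation theorem, we may assume that $w_n(N\,\cdot)/\sqrt N\to\mathbf e$ uniformly, almost surely. Fix an outcome for which this and (F2) hold. Then $\max w_n=O(\sqrt n)$.

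We apply Lemma 3 with $E=[0,1]^2$ under the maximum norm, $C$ the set of chords of $\mathbf e$, $\theta(u,v)=1-u$, and
$$p^n_k=(a_k/n,\ b_k/n)\quad(1\le k<n),\qquad p^n_0=p^n_1,\qquad p^n_n=p^n_{n-1}.$$

- (S) follows from Lemma 6, applied to the chords $(i_k,j_k)$, and the first bound in (1).
- (T) follows from the second bound in (1).
- For (J), note first that $X(0)=\{(1,1)\}$. For $t>0$, a point of $X(t)\setminus X(t-)$ is a chord starting at $u=1-t$. It is not $(u,u)$, which is the limit of $(u',u')$ as $u'\downarrow u$. It is not an arch, by Lemma 5(a). So it is a double arch. By Lemma 5(b), at most one double arch starts at $u$, and none starts at $0$.

Hence $d_{J_1}(X_n,X)\to0$.

The map $\Gamma(K)=\bigcup_{(u,v)\in K}[[u,v]]$ sends compact sets to compact sets and is $2\pi$-Lipschitz for $d_H$. Therefore $\Gamma(X_n)\to\Gamma(X)=L(\mathbf e)$ for $J_1$.

Finally, $\Gamma(X_n(t))=L^n_{\lfloor nt\rfloor}$ for $t\ge1/n$. For $t<1/n$, the distance between these two sets is $d_H(\Gamma(X_n(0)),\{1\})$, which tends to $0$ because $X_n(0)\to\{(1,1)\}$. So $(L^n_{\lfloor nt\rfloor})_{t}$ converges to $L(\mathbf e)$ almost surely in this coupling, and hence in distribution. ∎

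*Remark.* We worked in the space of all nonempty compact subsets of the disc, of which $\mathbb L$ is a metric subspace. The sets in the theorem do belong to $\mathbb L$. The intervals $[i_k,j_k]$ are nested or have disjoint interiors, and $\ell$ is nondecreasing, so the segments of $L^n_k$ do not cross. If two chords of $\mathbf e$ satisfied $u<u'<v<v'$, then $u'$ and $v$ would be local minima at the same height, contrary to (F2).

## 6. Increasing factorisations

We now use the longest chord from each up step. For an up step $[i,i+1]$ of $w$, let $j$ be the largest time such that $(i,j)$ is a chord of $w$. Let $\Psi(w)$ list the resulting transpositions $(\ell(i)\ \ \ell(j))$ in lexicographic order. For example, $UUDDUD$ gives $((1\ 2),(1\ 4),(3\ 4))$. The intervals $[i,j]$ are again nested or have disjoint interiors.

**Lemma 7.** *The map $\Psi$ is a bijection from Dyck paths of size $n$ to increasing factorisations of size $n$.*

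This coding is a form of the correspondence between binary trees and non-crossing alternating trees [8]. A bijection between increasing factorisations and plane trees is given in [2].

*Proof.* Let $f'$ and $f''$ be increasing factorisations of sizes $m$ and $n-m$. Let $f'*f''$ be the sequence $(f',f''+m)$ with $(1\ n)$ inserted just after the initial, possibly empty, block of transpositions that move $1$. From the definition,
$$\Psi(Uw'Dw'')=\Psi(w')*\Psi(w'').$$
By induction, it suffices to show that $(m,f',f'')\mapsto f'*f''$ is a bijection onto the increasing factorisations of size $n\ge2$.

If $\alpha,\beta$ are permutations with $\alpha(m)=1$ and $\alpha(n)=n$, then $(1\ n)\circ\alpha=\alpha\circ(m\ n)$. Hence
$$\beta\circ(1\ n)\circ\alpha=(1\ \dots\ n)\iff\beta\circ\alpha=(1\ \dots\ m)(m{+}1\ \dots\ n).\tag{2}$$

In $f'*f''$, let $\alpha$ and $\beta$ be the products of the transpositions before and after $(1\ n)$. The right side of (2) holds and $\beta$ fixes $1$, so $\alpha(m)=1$. Also $\alpha(n)=n$. By (2), $f'*f''$ is a factorisation, and it is increasing by construction.

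Conversely, an increasing factorisation $f$ starts with $(1\ c_1),\dots,(1\ c_r)$ for some $r\ge1$, and its later terms fix $1$. The $c_i$ are distinct, because the graph of $f$ is a tree. The product therefore sends $c_r$ to $1$, so $c_r=n$. Let $\alpha$ and $\beta$ be the products before and after this term, and put $m=\alpha^{-1}(1)$. Since $\alpha(n)=n$, equation (2) shows that deleting $(1\ n)$ leaves the product $(1\ \dots\ m)(m{+}1\ \dots\ n)$. As in Lemma 4, the two remaining components of the tree are $\{1,\dots,m\}$ and $\{m+1,\dots,n\}$. By monotonicity, $f=f'*f''$ for a unique triple $(m,f',f'')$. ∎

*Proof of Theorem 2.* Repeat Section 5 with $\Psi$ in place of $\Phi$ and with $\theta(u,v)=u$.

Condition (S) follows from Lemma 6 and the first bound in (1), as before.

Since $\ell$ is nondecreasing, $a_k=\ell(i)$, where $i$ starts the $k$-th up step from the left. Thus $k-a_k=w_n(i)=O(\sqrt n)$ uniformly in $k$, which gives (T).

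For $t>0$, a point of $X(t)\setminus X(t-)$ is a chord starting at $t$. It is not $(t,t)$, which is the limit of $(u',u')$ as $u'\uparrow t$. It is not a double arch, by Lemma 5(b). So it is an arch. At most one arch starts at $t$, and none starts at $1$. This gives (J) for $t>0$.

At time $0$ we have $X(0)=\{(0,0),(0,1)\}$. We therefore project to the cylinder $E=[0,1]\times\mathbb R/\mathbb Z$, where these two points coincide. The projection preserves the conditions already checked, and (J) now holds at $t=0$ too. The map $\Gamma$ remains well defined and Lipschitz, and $\Gamma(X(0))=\{1\}$. Lemma 3 concludes the proof as in Section 5. ∎

Long chords do appear at nearly equal times, as observed in [2]. If $(u,v)$ is a double arch with interior minimum at $s$, then $(u,s)$ and $(u,v)$ both arrive at time $u$. However, $(u,v)$ is a limit of chords already drawn, so only $(u,s)$ contributes to the jump.
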